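# A Short Proof of the Jacobi Bound for Characteristic Sets, with the Computation of Differential Chow Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Li proved that the order of a prime differential ideal is at most the Jacobi number of its characteristic set under any ranking. From this they deduced that its differential Chow form can be computed in single exponential time. In this paper, we prove their order bound by counting leaders in a finite set of derivatives. The proof is self-contained and uses no generic hyperplanes, Kähler differentials, Jacobian matrices or earlier cases of Jacobi's conjecture. The same count gives short proofs of the degree bound, slightly sharpened, and of the complexity estimate.

**Keywords:** Jacobi bound, Characteristic set, Differential Chow form, Single exponential algorithm

## 1. Introduction

The differential Chow form of Gao, Li and Yuan [4] encodes a prime differential ideal $\mathcal I$ in one differential polynomial, which has the same order as $\mathcal I$. To control the cost of computing it from a characteristic set $\mathcal A$, one must bound $\operatorname{ord}(\mathcal I)$ in terms of $\mathcal A$. For an arbitrary ranking, Golubitsky, Kondratieva and Ovchinnikov [5] gave such a bound and conjectured a better one. Li and Li [11, Section 4.1] proved the still stronger inequality

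$$\operatorname{ord}(\mathcal I)\le \operatorname{Jac}(\mathcal A),\tag{1}$$

where $\operatorname{Jac}(\mathcal A)$ is the Jacobi number. This is their main theorem, and their general algorithm rests on it.

Their proof has three stages. The ideal is cut down to dimension zero by generic hyperplanes, using the intersection theorem of [4]. A determinant argument then shows that the Kähler differentials of the enlarged system are independent. Finally, the theorem of Kondratieva, Mikhalev and Pankratiev [9] gives Jacobi's bound for independent systems.

Independent systems, also called quasi-regular, have been treated in other ways. Ollivier and Sadik [13] argue by induction on the Jacobi number with truncated Jacobian determinants; see also Ollivier [12]. D'Alfonso et al. [1] study the ranks of Jacobian matrices of the prolonged system. Dupuy and Zureick-Brown [2] treat generically reduced components of finite order.

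The work closest to ours is that of Li [10, Section 3], who derives Jacobi's bound for general systems from the differential dimension conjecture. There, equations and unknowns are differentiated up to orders determined by an optimal assignment, and then counted. The count is justified by an algebraic independence theorem that assumes the conjecture. The orders are found by an iteration based on Hall's theorem, after the matrix has been made square.

We use a count of the same shape. Our observation is that, for a characteristic set, it needs no independence theorem: each differentiated equation makes its own leader algebraic over lower derivatives. This holds even when the leaders have nothing to do with the optimal assignment. The orders of differentiation are given by one formula, as weights of heaviest paths, which applies directly to rectangular matrices. That device is classical. It is a form of Egerváry's duality [3] and of Jacobi's canon, whose relation to shortest paths is explained in [12, Section 3].

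Section 2 fixes the notation. Section 3 contains the whole proof of (1). Section 4 recovers the degree bound and the single exponential algorithm, and Section 5 concludes.

## 2. Preliminaries

We recall the standard definitions; see [8].

### 2.1. Differential polynomials and order

Let $K$ be an ordinary differential field of characteristic zero, and let $K\{\mathbb Y\}=K\{y_1,\dots,y_n\}$. For a tuple $a$, we write $a^{[t]}$ for its entries together with their derivatives of order at most $t$.

Let $\mathcal I\subset K\{\mathbb Y\}$ be a prime differential ideal with generic point $\eta$, so that $f\in\mathcal I$ if and only if $f(\eta)=0$. The *dimension* and *order* of $\mathcal I$ are the integers for which

$$\operatorname{tr.deg}K(\eta^{[t]})/K=\dim(\mathcal I)\,(t+1)+\operatorname{ord}(\mathcal I)\qquad\text{for all large }t.\tag{2}$$

Given $\mathcal A=A_1,\dots,A_p$ with $p\le n$, put $e_{ij}=\operatorname{ord}(A_i,y_j)$. This is $-\infty$ if no derivative of $y_j$, including $y_j$ itself, occurs in $A_i$. The *Jacobi number* is

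$$\operatorname{Jac}(\mathcal A)=\max_\sigma\sum_{i=1}^p e_{i\sigma(i)},$$

where $\sigma$ runs over the injections $\{1,\dots,p\}\to\{1,\dots,n\}$.

### 2.2. Characteristic sets

Fix any ranking. The *leader* $\operatorname{ld}(f)$ of $f\notin K$ is the greatest derivative occurring in $f$. The *initial* of $f$ is its leading coefficient in $\operatorname{ld}(f)$, and the *separant* is $\partial f/\partial\operatorname{ld}(f)$. We use the same words for polynomials in any totally ordered set of variables.

A polynomial is *reduced* with respect to $f$ if it contains no proper derivative of $\operatorname{ld}(f)$ and has smaller degree than $f$ in $\operatorname{ld}(f)$. A *characteristic set* of $\mathcal I$ is a set $\mathcal A\subset\mathcal I$, each member reduced with respect to the others, such that no nonzero element of $\mathcal I$ is reduced with respect to all of $\mathcal A$.

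Three facts follow at once from the definitions and the chain rule.

- **(a)** The leaders of the $A_i$ are derivatives of distinct indeterminates. In particular, $\operatorname{Jac}(\mathcal A)$ is finite.
- **(b)** The initials and separants of the $A_i$ are nonzero and reduced with respect to $\mathcal A$, so they do not vanish at $\eta$.
- **(c)** For $k\ge1$, the polynomial $A_i^{(k)}$ has leader $\operatorname{ld}(A_i)^{(k)}$, is linear in it, and has the same separant as $A_i$. Its order in $y_j$ is at most $e_{ij}+k$.

## 3. Order bound for prime differential ideals under arbitrary rankings

This section proves (1) from two elementary lemmas.

**Lemma 1.** *Let $X$ be a finite totally ordered set of variables, and let $\mathcal T\subset K[X]\setminus K$ consist of polynomials with distinct leaders. Let $\xi$ be a zero of $\mathcal T$, in an extension field of $K$, at which no separant of $\mathcal T$ vanishes. Then $\operatorname{tr.deg}K(\xi)/K\le|X|-|\mathcal T|$.*

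**Proof.** Let $T\in\mathcal T$ have leader $x$. Substituting the coordinates of $\xi$ for the variables below $x$ gives a polynomial in $x$ with root $\xi_x$. This polynomial is nonzero, because its derivative at $\xi_x$ is nonzero. Hence, when the coordinates of $\xi$ are adjoined to $K$ in increasing order, at least $|\mathcal T|$ of the $|X|$ steps are algebraic. ∎

**Lemma 2.** *Suppose that $\operatorname{Jac}(\mathcal A)=e_{11}+\dots+e_{pp}>-\infty$. Then there are integers $c_1,\dots,c_n\ge0$, with $c_j=0$ for $j>p$, such that*

$$c_i+e_{ij}-e_{ii}\le c_j\qquad(1\le i\le p,\ 1\le j\le n).\tag{3}$$

**Proof.** On the vertices $1,\dots,n$, draw an arc $i\to j$ of weight $e_{ij}-e_{ii}$ for each finite entry $e_{ij}$. Consider a simple cycle, or a simple path ending at a vertex greater than $p$, and let $w$ be its weight. Send the tail of each of its arcs to the head, and fix the other elements of $\{1,\dots,p\}$. This defines an injection with sum $\operatorname{Jac}(\mathcal A)+w$, so $w\le0$.

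Let $c_j$ be the greatest weight of a walk ending at $j$, with any starting point and with length zero allowed. Deleting a cycle does not lower the weight of a walk, so the maximum exists and is attained on a simple path. Thus $c_j\ge0$ for all $j$, and $c_j=0$ for $j>p$. If $e_{ij}$ is finite, appending the arc $i\to j$ to a heaviest walk ending at $i$ gives (3). Otherwise (3) is trivial. ∎

**Theorem 3.** *Let $\mathcal I\subset K\{y_1,\dots,y_n\}$ be a prime differential ideal, and let $\mathcal A=A_1,\dots,A_p$ be a characteristic set of $\mathcal I$ under an arbitrary ranking. Then $\dim(\mathcal I)=n-p$ and*

$$\operatorname{ord}(\mathcal I)\le\operatorname{Jac}(\mathcal A).$$

**Proof.** Renumber the indeterminates so that $\operatorname{Jac}(\mathcal A)=e_{11}+\dots+e_{pp}$, and take $c_1,\dots,c_n$ from Lemma 2. For $t\ge0$, put

$$X=\{y_j^{(k)}: 1\le j\le n,\ 0\le k\le t+c_j\},\qquad 
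\mathcal T=\{A_i^{(k)}: 1\le i\le p,\ 0\le k\le t+c_i-e_{ii}\}.$$

By (3), a member $A_i^{(k)}$ of $\mathcal T$ has order at most $e_{ij}+t+c_i-e_{ii}\le t+c_j$ in $y_j$. So $\mathcal T\subset K[X]$. By (a)–(c), the $A_i^{(k)}$ have distinct leaders, and they vanish at the generic point $\eta$ while their separants do not. Since $\mathbb Y^{[t]}\subset X$, Lemma 1 gives

$$\operatorname{tr.deg}K(\eta^{[t]})/K\le\sum_{j=1}^n(t+1+c_j)-\sum_{i=1}^p(t+1+c_i-e_{ii})=(n-p)(t+1)+\operatorname{Jac}(\mathcal A).\tag{4}$$

There are $n-p$ indeterminates that contribute no leader to $\mathcal A$. Every nonzero differential polynomial in these alone is reduced, so it does not vanish at $\eta$. Hence the left side of (4) is at least $(n-p)(t+1)$. Comparing with (2) proves both assertions. ∎

The next example shows the role of the $c_j$.

**Example 4.** Take $A_1=y_2'-y_1''$ and $A_2=y_3-y_1'y_2$, with the elimination ranking $y_1<y_2<y_3$. They form a characteristic set of the prime ideal $\mathcal I=[A_1,A_2]$, whose quotient ring is the polynomial ring $K\{y_1\}[y_2]$. Here

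$$(e_{ij})=\begin{pmatrix}2&1&-\infty\\1&0&0\end{pmatrix},\qquad \operatorname{Jac}(\mathcal A)=2,\qquad (c_1,c_2,c_3)=(1,0,0).$$

The diagonal assigns $y_1,y_2$ to $A_1,A_2$, whereas the leaders are $y_2',y_3$. We have $|X|=3t+4$ and $|\mathcal T|=2t+1$, so (4) gives the bound $t+3$.

This is exact. Since $\eta_1'=\eta_3/\eta_2$, the field $K(\eta^{[t]})$ contains the $t+3$ algebraically independent elements $\eta_1^{[t+1]},\eta_2$. So $\operatorname{ord}(\mathcal I)=2$. Counting inside $\mathbb Y^{[t]}$, without the shifts $c_j$, would give only $\operatorname{ord}(\mathcal I)\le3$.

**Remark.** Inequality (4) holds for every zero $\eta$ of $\mathcal A$ at which no separant vanishes, and it requires only property (a) of $\mathcal A$. Suppose that $\mathcal A$ characterizes a characterizable differential ideal. Each minimal prime of that ideal has dimension $n-p$ and contains no separant of $\mathcal A$ [7]. Its order is therefore at most $\operatorname{Jac}(\mathcal A)$. This is the extension of the order bound asked for in [11, Section 5].

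## 4. Computation of differential Chow forms

We now derive the degree and complexity bounds. Nothing in this section is needed for Theorem 3. Put $d=n-p$, $h=\operatorname{ord}(\mathcal I)$ and $m_i=\deg(A_i)$.

Let $\mathbf u=(u_{lj})$, for $0\le l\le d$ and $0\le j\le n$, be new differential indeterminates. Put

$$\mathbb P_l=u_{l0}+\sum_{j=1}^n u_{lj}y_j,\qquad \mathcal C=[\mathcal I,\mathbb P_0,\dots,\mathbb P_d]\cap K\{\mathbf u\}.$$

As in [11], we take the basic property of the *differential Chow form* $F$ from [4, Section 4]: it is an irreducible polynomial of order $h$, and

$$\mathcal C\cap K[\mathbf u^{[h]}]=(F).\tag{5}$$

### 4.1. Degree bound of the differential Chow form

Let $\zeta$ be the point at which $\mathbb Y=\eta$, the $u_{lj}$ with $j\ge1$ are differential indeterminates over $K\langle\eta\rangle$, and $u_{l0}=-\sum_{j\ge1}u_{lj}\eta_j$. For $s\ge0$, put

$$\mathcal T_s=\{A_i^{(k)},\ \mathbb P_l^{(k)}:1\le i\le p,\ 0\le l\le d,\ 0\le k\le s\},\qquad D(s)=\Big(2^{d+1}\prod_{i=1}^p m_i\Big)^{s+1}.$$

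The product of the degrees of the members of $\mathcal T_s$ is at most $D(s)$.

Let $X_s$ be the set of derivatives occurring in $\mathcal T_s$; it contains $\mathbf u^{[s]}$. Order $X_s$ by extending the ranking, with the $u_{l0}^{(k)}$ on top. The members of $\mathcal T_s$ then have distinct leaders, and their initials and separants do not vanish at $\zeta$. Call $R\in K[X_s]$ *$\mathcal T_s$-reduced* if, for every $T\in\mathcal T_s$, it has smaller degree than $T$ in $\operatorname{ld}(T)$.

**Lemma 5.** *A polynomial $G\in K\{\mathbf u\}$ lies in $\mathcal C$ if and only if $G(\zeta)=0$. No nonzero $\mathcal T_s$-reduced polynomial vanishes at $\zeta$.*

**Proof.** Regard a polynomial free of all $u_{l0}^{(k)}$ as a polynomial in the remaining $u_{lj}^{(k)}$ over $K\{\mathbb Y\}$. It vanishes at $\zeta$ exactly when its coefficients lie in $\mathcal I$. Every $G$ is congruent to such a polynomial modulo $[\mathbb P_0,\dots,\mathbb P_d]$, and $\zeta$ is a zero of $\mathcal I$ and of the $\mathbb P_l$. This proves the first assertion.

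If $\operatorname{ld}(A_i)=y_j^{(o)}$, then all members of $\mathcal A$ and all $\mathbb P_l$ have order at most $o$ in $y_j$. So each proper derivative of $\operatorname{ld}(A_i)$ in $X_s$ is the leader of some $A_i^{(k)}$ with $1\le k\le s$. These $A_i^{(k)}$ and the $\mathbb P_l^{(k)}$ are linear in their leaders. A $\mathcal T_s$-reduced polynomial is therefore free of the $u_{l0}^{(k)}$, and its coefficients are reduced with respect to $\mathcal A$. They lie in $\mathcal I$ only if they are zero. ∎

We use two standard facts from [6]. Define the degree of an affine algebraic set over $\overline K$ as the sum of the degrees of its irreducible components. First, the zero set of nonconstant polynomials has degree at most the product of their degrees (Bézout's inequality). Second, taking the closure of a coordinate projection does not increase the degree.

**Theorem 6.** *The differential Chow form satisfies $\deg(F)\le D(h)\le D(\operatorname{Jac}(\mathcal A))$.*

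**Proof.** Let $\mathfrak p\subset K[X_h]$ be the prime ideal of polynomials vanishing at $\zeta$. By Lemma 5, the variables that are not leaders of $\mathcal T_h$ are algebraically independent modulo $\mathfrak p$. So $\dim\mathfrak p\ge|X_h|-|\mathcal T_h|$.

A prime $\mathfrak q$ with $\mathcal T_h\subset\mathfrak q\subset\mathfrak p$ contains no separant of $\mathcal T_h$. Lemma 1 gives $\dim\mathfrak q\le|X_h|-|\mathcal T_h|$, so $\mathfrak q=\mathfrak p$. Thus $V(\mathfrak p)$ is a union of components of $V(\mathcal T_h)$, and its degree is at most $D(h)$.

By (5) and Lemma 5, the closure of its projection to the coordinates $\mathbf u^{[h]}$ is $V(F)$. This hypersurface has degree $\deg(F)$, because $F$ is squarefree over $\overline K$. The second inequality follows from Theorem 3. ∎

The bound in [11, Section 4.2] is $D(h)$ multiplied by $2\sum_i(m_i-1)+1$.

### 4.2. An algorithm and its complexity

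The following is the order-first search of [11, Algorithm 2], written with algebraic pseudo-division.

> **Algorithm.**
>
> **Input:** a characteristic set $\mathcal A$ of a prime differential ideal $\mathcal I$, under any ranking.
>
> **Output:** the differential Chow form of $\mathcal I$, up to a factor in $K^*$.
>
> For $s=0,\dots,\operatorname{Jac}(\mathcal A)$, and for each $s$ for $t=1,\dots,D(s)$:
>
> 1. Let $G=\sum_\mu z_\mu\mu$, where $\mu$ runs over the monomials of degree at most $t$ in $\mathbf u^{[s]}$ and the $z_\mu$ are unknowns.
> 2. Pseudo-divide $G$ by the members of $\mathcal T_s$ in decreasing order of leaders, obtaining $R=\sum_\mu z_\mu R_\mu$ with $R_\mu\in K[X_s]$.
> 3. If the linear system $\sum_\mu z_\mu R_\mu=0$ has a nonzero solution over $K$, return the corresponding $G$.

**Theorem 7.** *Let $m\ge1$ and $e\ge0$ bound the degrees and the orders of the $A_i$. The algorithm computes the differential Chow form of $\mathcal I$ with at most*

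$$(m+1)^{O\left(n^2(h+1)\,(e+(d+1)(h+1))\right)}$$

*operations in $K$, where $h\le\operatorname{Jac}(\mathcal A)$. The derivations needed to form $\mathcal T_s$ are counted as operations.*

**Proof.** One step of pseudo-division by $T$, with leader $x$ and initial $I_T$, replaces $f$ by

$$I_T\,f-\operatorname{lc}_x(f)\,x^{\deg_xf-\deg_xT}\,T.\tag{6}$$

This keeps $f$ linear in the $z_\mu$ and does not raise its degree in any variable above $x$. Hence, for all values of the $z_\mu$ in $K$, the polynomial $R$ is $\mathcal T_s$-reduced and $R(\zeta)=H(\zeta)G(\zeta)$, where $H$ is a fixed product of initials. As $H(\zeta)\ne0$, Lemma 5 shows that $R=0$ if and only if $G\in\mathcal C$.

By (5), nothing is returned for $s<h$, or for $s=h$ and $t<\deg(F)$. By Theorems 3 and 6, the search reaches $(s,t)=(h,\deg(F))$. There it returns a nonzero scalar multiple of $F$.

It remains to count operations. Let $f$ and $T$ have total degrees $b$ and $a$ in $X_s$. Dividing $f$ by $T$ takes at most $b$ steps (6), and each step raises the degree by at most $a-1$. So the degree stays at most $ab$. All polynomials in the algorithm therefore have degree at most $D(h)^2$, in at most

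$$N=n(e+h+1)+(n+1)(d+1)(h+1)$$

variables other than the $z_\mu$.

There are at most $M=(D(h)^2+1)^N$ such monomials. The number of iterations and the costs of the differentiations, the divisions and Gaussian elimination are all polynomial in $M$. The estimate follows from $D(h)\le(m+1)^{(n+1)(h+1)}$ and $N\le3n\,(e+(d+1)(h+1))$. ∎

With $J=\operatorname{Jac}(\mathcal A)$, Theorem 7 implies the estimate

$$[n(m+1)]^{O(n(J+1)(2n-d+1)(e+dJ+2J+d+1))}$$

of [11, Section 4.3]. Since it is stated in terms of $h$, it also gives the estimate for orderly rankings in [11, Section 3.3].

## 5. Conclusion

The Jacobi bound for a characteristic set comes from one count. An optimal assignment decides how far to differentiate, and the ranking supplies a different leader for every differentiated equation. The same leaders identify the component to which Bézout's inequality is applied, which yields the degree bound and the single exponential algorithm.

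The argument depends on distinct leaders and nonvanishing separants. It does not settle Jacobi's conjecture for arbitrary systems, which is equivalent to the differential dimension conjecture by [10].

## References

[1] L. D'Alfonso, G. Jeronimo, G. Massaccesi, P. Solernó, On the index and the order of quasi-regular implicit systems of differential equations, *Linear Algebra Appl.* 430 (2009); arXiv:0804.4842.

[2] T. Dupuy, D. Zureick-Brown, The Jacobi bound conjecture for generically reduced differential schemes, preprint; result quoted from [10].

[3] J. Egerváry, Matrixok kombinatorius tulajdonságairól, *Mat. Fiz. Lapok* 38 (1931) 16–28.

[4] X.-S. Gao, W. Li, C.-M. Yuan, Intersection theory in differential algebraic geometry: generic intersections and the differential Chow form, *Trans. Amer. Math. Soc.* 365 (2013) 4575–4632.

[5] O. Golubitsky, M. Kondratieva, A. Ovchinnikov, Algebraic transformation of differential characteristic decompositions from one ranking to another, *J. Symbolic Comput.* 44 (2009) 333–357.

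[6] J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, *Theoret. Comput. Sci.* 24 (1983) 239–277.

[7] E. Hubert, Factorization-free decomposition algorithms in differential algebra, *J. Symbolic Comput.* 29 (2000) 641–662.

[8] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[9] M. V. Kondratieva, A. V. Mikhalev, E. V. Pankratiev, Jacobi's bound for systems of algebraic differential equations, *J. Math. Sci.* 163 (2009) 543–553.

[10] W. Li, From Janet's conjecture to the differential dimension conjecture and Jacobi's bounds, arXiv:2612.33865 (2026).

[11] W. Li, Y. Li, Computation of differential Chow forms for prime differential ideals, arXiv:1501.02755 (2015).

[12] F. Ollivier, Jacobi's bound: Jacobi's results translated in Kőnig's, Egerváry's and Ritt's mathematical languages, *Appl. Algebra Engrg. Comm. Comput.* 34 (2023); arXiv:2109.03620.

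[13] F. Ollivier, B. Sadik, La borne de Jacobi pour une diffiété définie par un système quasi régulier, *C. R. Math. Acad. Sci. Paris* 345 (2007); arXiv:math/0701838.
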